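\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{cor}{Corollary}

\newcommand\EE{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\bone{\mathbf 1}

\begin{document}

\title{A short proof of consistency of MLE for partially observed diffusions and for a latent price model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives short proofs of the two theorems of Nadtochiy and Yin on maximum likelihood estimators (MLEs) for partially observed diffusions with a finite parameter set. Their general criterion is obtained from the law of large numbers for one stochastic integral. Their consistency theorem for a latent price model is obtained by evaluating the characteristic function of an order flow increment at one frequency. The new argument also removes two hypotheses of the latter theorem: an invertibility condition, and the knowledge of the long-run variance of the price.
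\end{abstract}

\section{Introduction}

The subject of this paper is the estimation of a constant parameter in a diffusion of which only one component is observed, over a long time horizon. Nadtochiy and Yin \cite{NY} proved two theorems on this problem, both for a finite parameter set. The first is a general criterion for the consistency of MLE, phrased in terms of ergodic test processes. The second, whose proof takes up most of their paper, gives consistency in a model of market microstructure where the hidden component is a price and the observed one is the order flow.

For hidden Markov models in discrete time, a general consistency theorem is proved in \cite{DMOvH}. For diffusions, the closest later work known to us is that of Ekren and Nadtochiy \cite{EN}, who allow a compact parameter set. Their result does not cover the latent price model, since it requires differentiable coefficients and an observation noise independent of the signal. Moreover, it locates the parameter only up to equality of the stationary laws of the observation. In the latent price model, the difficulty is precisely to show that different parameters produce different laws. We know of no proof of this that differs from the one in \cite{NY}.

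That proof starts from the ergodicity of the price, taken modulo one, jointly with an exponential moving average of the order flow. It then expands a stationary covariance as the averaging rate tends to infinity and to zero. The expansions rely on Gaussian bounds for the transition density and its derivative, convergence in a Sobolev norm, a mollification of the discontinuous drift, an eigenfunction expansion, and a renewal computation of the long-run variance $\Sigma$ of the price. The outcome is a system of equations which determines the parameter if $\Sigma$ is known and a certain explicit function is injective.

We reprove both theorems by exhibiting, for each pair of parameter values, a statistic whose limits under the two values differ. For the general criterion (Theorem \ref{thm:general}, Section \ref{se:general}) this takes a few lines. For the latent price model (Theorem \ref{thm:main}, Section \ref{se:latent}) we use the following observation. The order flow is a rescaled price plus an independent Brownian motion. The characteristic function of a Brownian increment decays exponentially in the length of the increment. That of a price increment tends to zero at all frequencies in $(0,2\pi)$, but has a positive limit at $2\pi$, because the price modulo one has a non-uniform equilibrium. The exponential rate, the exceptional frequency and the value of the limit determine the three unknown parameters in turn. One coupling estimate justifies all of this. None of the tools listed in the previous paragraph is used, and neither the injectivity assumption nor the value of $\Sigma$ is needed.

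Several ingredients are borrowed. The passage from separating tests to the decay of likelihood ratios is classical, and a quantitative version of it is central to \cite{DMOvH}. It is already noted in \cite{NY} that mutual singularity suffices when the parameter set is finite, and in \cite{EN} that identifiability can be checked on functionals of finitely many observations. Recovering an unknown Gaussian noise level from the decay of a characteristic function is a standard idea in deconvolution \cite{BM}; there the frequency grows, whereas here the time lag does. The persistence of the characteristic function of a displacement at the frequencies of the underlying medium is known in physics as diffusive diffraction \cite{Callaghan}. The coupling is the usual one for one-dimensional diffusions \cite{Lindvall}. Our contribution is to combine these ideas for the model at hand. The proofs quote only textbook stochastic calculus.

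\section{Consistency of MLE via separating statistics}
\label{se:general}

Let $(X,Y)$, with values in $\RR^{q}\times\RR^m$, be a weak solution, assumed unique in law, of
\begin{equation}\label{eq.general}
dX_t=b(\theta;X_t)\,dt+\sigma(\theta;X_t)\,dB_t,\qquad
dY_t=h(\theta;X_t)\,dt+\bar\sigma\,dW_t,\qquad Y_0=0.
\end{equation}
Here $\theta\in\Theta$, the coefficients are Borel, each $h(\theta;\cdot)$ is bounded, and $\bar\sigma$ is a known invertible matrix. The pair $(B,W)$ is a Brownian motion independent of $X_0$, and $B$ may be correlated with $W$. We write $\tilde\PP^\theta$ for the law of $(X,Y)$, $\PP^\theta$ for the law of the observation $Y$, and $\PP^\theta_T$ for the restriction of the latter to $\cF^Y_T$. By Girsanov's theorem, $\PP^\theta_T$ is equivalent to the law $\PP_T$ of $\bar\sigma W$ on $[0,T]$. The likelihood is
\[
L_T(\theta):=d\PP^\theta_T/d\PP_T>0,
\]
in its version continuous in $T$, and a MLE $\hat\theta_T$ is any maximizer of $L_T$ over $\Theta$. The following is \cite[Theorem 1]{NY}.

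\begin{theorem}\label{thm:general}
Let $\Theta$ be finite, and let $\{Y^\lambda\}_{\lambda\in\Lambda}$ be measurable $\RR^k$-valued processes, adapted to the filtration of $Y$, with the following properties.
\begin{itemize}
\item For all $\theta$ and $\lambda$, there is a measure $\nu^{\theta,\lambda}$ on $\RR^m\times\RR^k$ such that, for every bounded Borel $\phi$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\phi\big(h(\theta;X_t),Y^\lambda_t\big)\,dt=\int\phi\,d\nu^{\theta,\lambda},\qquad\tilde\PP^\theta\text{-a.s.}
\]
\item For all $\theta\neq\theta'$, there are $\lambda\in\Lambda$ and a bounded Borel $f:\RR^k\to\RR^m$ such that
\begin{equation}\label{eq.sep}
\int z\cdot f(y)\,\nu^{\theta,\lambda}(dz,dy)\neq\int z\cdot f(y)\,\nu^{\theta',\lambda}(dz,dy).
\end{equation}
\end{itemize}
Then $\hat\theta_T\to\theta$, $\PP^\theta$-a.s., for every $\theta\in\Theta$ and every MLE $\hat\theta_T$.
\end{theorem}

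Call $\theta$ and $\theta'$ \emph{separated} if there are times $T_n\to\infty$, complex $\cF^Y_{T_n}$-measurable random variables $G_n$, and constants $a\neq a'$, such that $G_n\to a$ in $\PP^\theta$-probability and $G_n\to a'$ in $\PP^{\theta'}$-probability. This relation is symmetric. The next standard fact is all that we need to know about the likelihood.

\begin{proposition}\label{prop:sep}
Suppose that $\Theta$ is finite and that any two distinct elements of it are separated. Then, for every $\theta\in\Theta$, it holds $\PP^\theta$-a.s. that $\theta$ is the only maximizer of $L_T$ for all large $T$.
\end{proposition}
\begin{proof}
Fix $\theta'\neq\theta$. The ratio $M_T:=L_T(\theta')/L_T(\theta)=d\PP^{\theta'}_T/d\PP^\theta_T$ is a positive $\PP^\theta$-martingale, so it converges $\PP^\theta$-a.s. With $A_n:=\{|G_n-a|<|a-a'|/2\}\in\cF^Y_{T_n}$, we have
\[
\EE^\theta[M_{T_n}\wedge1]\le\EE^\theta[M_{T_n}\bone_{A_n}]+\PP^\theta(A_n^c)=\PP^{\theta'}(A_n)+\PP^\theta(A_n^c)\to0.
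\]
Hence the limit of $M_T$ is zero. As there are finitely many $\theta'$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Given $\theta\neq\theta'$, take $\lambda$ and $f$ as in \eqref{eq.sep} and set
\[
G_n:=\frac1n\int_0^nf(Y^\lambda_t)\cdot dY_t.
\]
Since $\PP^\theta_n$ and $\PP^{\theta'}_n$ are equivalent, one $\cF^Y_n$-measurable version of this integral serves for both. Under $\tilde\PP^\theta$,
\[
G_n=\frac1n\int_0^nf(Y^\lambda_t)\cdot h(\theta;X_t)\,dt+\frac1n\int_0^nf(Y^\lambda_t)\cdot\bar\sigma\,dW_t.
\]
The second term is $O(n^{-1/2})$ in $L^2$, by It\^o's isometry. The first tends to the left side of \eqref{eq.sep}: indeed, the first hypothesis shows that $\nu^{\theta,\lambda}$ is carried by $\{|z|\le\sup|h(\theta;\cdot)|\}$, and we may apply it to $z\cdot f(y)$ times the indicator of this set. In the same way, $G_n$ tends to the right side of \eqref{eq.sep} in $\PP^{\theta'}$-probability. Thus $\theta$ and $\theta'$ are separated, and Proposition \ref{prop:sep} applies.
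\end{proof}

\section{Consistency in the latent price model}
\label{se:latent}

In the model of \cite{NY}, the latent price $X$ and the order flow $Y$ satisfy
\begin{equation}\label{eq.model}
dX_t=\alpha\beta\mu(X_t)\,dt+\sigma\,dB_t,\qquad
Y_t=\frac{X_t-X_0}{\alpha}+c\,\tilde W_t,
\end{equation}
where
\[
\mu(x):=(x\bmod1)-\tfrac12,\qquad c:=\sqrt{\bar\sigma^2-\sigma^2/\alpha^2}.
\]
The standard Brownian motions $B$, $\tilde W$ and the initial value $X_0$ are independent, and the law of $X_0$ is arbitrary. The constant $\bar\sigma>0$ is known. The unknown parameter $\theta=(\alpha,\beta,\sigma^2)$ ranges over a set $\Theta\subset(0,\infty)^3$ on which $\sigma<\alpha\bar\sigma$. As the drift is bounded, Girsanov's theorem gives existence and uniqueness in law; the solution is strong Markov, and $X$ is independent of $\tilde W$. The model is of the form \eqref{eq.general}, with $h(\theta;\cdot)=\beta\mu$ and $\bar\sigma W=(\sigma/\alpha)B+c\tilde W$.

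Put $\gamma:=\alpha\beta/\sigma^2$. The triple $(c,\alpha,\gamma)$ determines $\theta$, because $\sigma^2=\alpha^2(\bar\sigma^2-c^2)$ and $\beta=\gamma\sigma^2/\alpha$.

The estimator $\hat\theta_T(s)$ of \cite{NY} is a MLE over a reduced parameter set.\footnote{The criterion printed in the definition of $\hat\theta_T(s)$ in \cite{NY} equals $(\bar\sigma^2/\beta)\log L_T(\theta)$. We read the factor $1/\beta$ as a misprint: the estimator is introduced there as a MLE, and both the proof and the numerical procedure in \cite{NY} concern the maximizer of $L_T$. We make no claim about the rescaled criterion.} Namely, it maximizes $L_T$ over
\[
\Theta(s):=\operatorname*{argmin}_{\theta\in\Theta}|\Sigma(\theta)-s|,\qquad
\Sigma(\theta):=\sigma^2\Big(2\int_0^1\!\!\int_0^xe^{\gamma(\mu(y)^2-\mu(x)^2)}\,dy\,dx\Big)^{-1}.
\]
The formula for $\Sigma$ plays no role below.

\begin{theorem}\label{thm:main}
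Let $\Theta$ be finite and let $\theta\in\Theta$. Then, $\PP^\theta$-a.s., $\theta$ is the only maximizer of $L_T$ over $\Theta$ for all large $T$. In particular, $\hat\theta_T\to\theta$ and $\hat\theta_T(\Sigma(\theta))\to\theta$, a.s. and in probability under $\PP^\theta$.
\end{theorem}

\begin{remark}
Theorem 2 of \cite{NY} is the assertion about $\hat\theta_T(\Sigma(\theta))$, under the additional Assumption 1 of that paper: a certain explicit function of $\gamma$ must be injective on the values of $\gamma$ that occur in $\Theta$. It is conjectured there that this always holds. We do not settle the conjecture, but Theorem \ref{thm:main} shows that consistency does not depend on it.
\end{remark}

In \cite{NY}, the value of $\Sigma(\theta)$ is first estimated from the bid and ask quotes. By Theorem \ref{thm:main}, this stage can be omitted. It may still be kept in order to shorten the search for the maximizer.

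\begin{cor}
Let $\Theta$ be finite. If $\hat\Sigma_T\to\Sigma(\theta)$ in probability, or a.s., under $\tilde\PP^\theta$, then $\hat\theta_T(\hat\Sigma_T)\to\theta$ in the same sense.
\end{cor}
\begin{proof}
Since $\Theta$ is finite, $\theta\in\Theta(s)$ for all $s$ close enough to $\Sigma(\theta)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We fix $\theta$ for the next two propositions. Let $\EE_x$ denote expectation when $X_0=x$, and let $Q_tg(x):=\EE_xg(X_t)$. Since $\mu$ is $1$-periodic, the process started at $x+1$ has the law of the process started at $x$, shifted by one. In particular, $Q_t$ preserves $1$-periodicity. Define
\[
\chi(x):=\frac{e^{\gamma\mu(x)^2}}{\int_0^1e^{\gamma\mu(y)^2}dy},\qquad
\langle g\rangle:=\int_0^1g(x)\chi(x)\,dx.
\]
Although $\mu$ has jumps, $\chi$ is Lipschitz and $1$-periodic on $\RR$, and the generator of $X$ is
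\[
\cL u=\frac{\sigma^2}{2}u''+\alpha\beta\mu u'=\frac{\sigma^2}{2\chi}(\chi u')'\quad\text{a.e.}
\]
If $u'$ is bounded and Lipschitz, then $du(X_t)=\cL u(X_t)\,dt+\sigma u'(X_t)\,dB_t$. This form of It\^o's formula follows from the It\^o--Tanaka and occupation times formulas \cite[Chapter VI, \S1]{RY}.

\begin{proposition}\label{prop:mix}
There is a function $\varepsilon:[0,\infty)\to[0,2]$, vanishing at infinity, such that, for all $t\ge0$ and all Borel $g:\RR\to\CC$ with $|g|\le1$,
\begin{align}
|Q_tg(x)-Q_tg(y)|&\le\varepsilon(t)\qquad\text{whenever }|x-y|\le1,\label{eq.couple}\\
|Q_tg(x)-\langle g\rangle|&\le\varepsilon(t)\qquad\text{for all $x$, if $g$ is $1$-periodic}.\label{eq.mix}
\end{align}
\end{proposition}
\begin{proof}
{\bf Step 1}. Let $X^x$ and $X^y$ be independent solutions started at $x$ and $y$, and let $\tau$ be the first time they meet. By the strong Markov property at $\tau$, the variables $g(X^x_t)$ and $g(X^y_t)$ have the same integral over $\{\tau\le t\}$. Hence the left side of \eqref{eq.couple} is at most $2\PP(\tau>t)$.

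The scale function $S(x):=\int_0^xe^{-\gamma\mu(z)^2}dz$ satisfies $\cL S=0$ and $e^{-\gamma/4}\le S'\le1$. Thus $N:=S(X^x)-S(X^y)$ is a continuous martingale with $|N_0|\le1$ and $[N,N]_t\ge\kappa t$, where $\kappa:=2\sigma^2e^{-\gamma/2}$, and $\tau$ is its first zero. Write $N$ as a Brownian motion run with the clock $[N,N]$. On $\{\tau>t\}$, this Brownian motion avoids zero up to time $\kappa t$. By the reflection principle, this has probability at most $(\kappa t)^{-1/2}$. So \eqref{eq.couple} holds with $\varepsilon(t):=2\min\{1,(\kappa t)^{-1/2}\}$.

\smallskip

{\bf Step 2}. Let $g$ be $1$-periodic. Define $u$ by $u(0)=0$ and
\[
\chi(x)u'(x)=K+\frac2{\sigma^2}\int_0^x\big(g(z)-\langle g\rangle\big)\chi(z)\,dz,
\]
with the constant $K$ chosen so that $\int_0^1u'=0$. Then $u'$ is Lipschitz and $1$-periodic, $u$ is bounded, and $\cL u=g-\langle g\rangle$. Therefore,
\[
\frac1T\int_0^TQ_sg(x)\,ds-\langle g\rangle=\frac{Q_Tu(x)-u(x)}{T}\to0,\qquad T\to\infty.
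\]
By \eqref{eq.couple} and periodicity, any two values of $Q_tg$ differ by at most $\varepsilon(t)$. So, for every $s\ge t$, the number $Q_sg(x)=\EE_xQ_tg(X_{s-t})$ lies within $\varepsilon(t)$ of $Q_tg(x)$. Averaging over $s\in[t,T]$ and letting $T\to\infty$ gives \eqref{eq.mix}.
\end{proof}

\medskip

We now turn to the characteristic function of a price increment in equilibrium, and to the first Fourier coefficient of $\chi$:
\[
r_\theta(t,\xi):=\int_0^1\EE_x\big[e^{i\xi(X_t-x)}\big]\chi(x)\,dx,\qquad
\rho(\gamma):=\int_0^1\cos(2\pi x)\chi(x)\,dx.
\]

\begin{proposition}\label{prop:cf}
\begin{enumerate}
\item[(a)] For all $t>0$ and $\eta\in\RR$, as $n\to\infty$,
\[
G_n(t,\eta):=\frac1n\sum_{j=0}^{n-1}e^{i\eta(Y_{(j+1)t}-Y_{jt})}\to e^{-c^2\eta^2t/2}\,r_\theta(t,\eta/\alpha)\quad\text{in }L^2(\PP^\theta).
\]
\item[(b)] As $t\to\infty$, we have $r_\theta(t,\xi)\to0$ for $0<\xi<2\pi$, and $r_\theta(t,2\pi)\to\rho(\gamma)^2$.
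\item[(c)] The function $\rho$ is positive and strictly increasing on $(0,\infty)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Denote the $j$-th summand by $\zeta_j$, and the filtration of $(X,Y)$ by $(\cF_s)$. By \eqref{eq.model}, the Markov property, and the independence of $X$ and $\tilde W$,
\[
\tilde\EE^\theta[\zeta_j\,|\,\cF_{jt}]=g(X_{jt}),\qquad g(x):=e^{-c^2\eta^2t/2}\,\EE_x\big[e^{i\eta(X_t-x)/\alpha}\big].
\]
The function $g$ is $1$-periodic, $|g|\le1$, and $a:=\langle g\rangle$ is the asserted limit. For $l<j$, \eqref{eq.mix} gives
\[
\big|\tilde\EE^\theta[\zeta_j-a\,|\,\cF_{(l+1)t}]\big|=\big|Q_{(j-l-1)t}\,g(X_{(l+1)t})-a\big|\le\varepsilon\big((j-l-1)t\big).
\]
Since $\zeta_l-a$ is $\cF_{(l+1)t}$-measurable and bounded by $2$, expanding the square yields
\[
\EE^\theta|G_n(t,\eta)-a|^2\le\frac4n+\frac4n\sum_{j=0}^{n-1}\varepsilon(jt)\to0.
\]

(b) With $e_\xi(x):=e^{i\xi x}$, we have $r_\theta(t,\xi)=\langle e_{-\xi}\,Q_te_\xi\rangle$. The shift invariance noted above gives $Q_te_\xi(x+1)=e^{i\xi}Q_te_\xi(x)$. Hence, by \eqref{eq.couple},
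\[
|e^{i\xi}-1|\,|Q_te_\xi(x)|\le\varepsilon(t),
\]
which proves the first limit. The function $e_{2\pi}$ is $1$-periodic, so \eqref{eq.mix} gives $r_\theta(t,2\pi)\to|\langle e_{2\pi}\rangle|^2$. Finally, $\langle e_{2\pi}\rangle=\rho(\gamma)$, because $\chi(1-x)=\chi(x)$.

(c) At $\gamma=0$ the density $\chi$ is uniform, so $\rho(0)=0$. Let $U$ have density $\chi$ on $[0,1]$, and put $V:=|U-\frac12|$. Then $\cos(2\pi U)=-\cos(2\pi V)$ and $\mu(U)^2=V^2$. Differentiating under the integral sign, we get
\[
\rho'(\gamma)=\mathrm{Cov}\big(-\cos(2\pi V),V^2\big).
\]
This is positive, since $V$ is not constant and both arguments are strictly increasing functions of $V\in[0,\frac12]$.
\end{proof}

\medskip

To finish the proof of Theorem \ref{thm:main}, we check that any two distinct $\theta,\theta'\in\Theta$ are separated. By symmetry, we may assume that $(c,\alpha,\gamma)$ precedes $(c',\alpha',\gamma')$ in the lexicographic order. Take $\eta:=2\pi\alpha$, and let $a(t)$ and $a'(t)$ be the limits of $G_n(t,\eta)$ under $\PP^\theta$ and $\PP^{\theta'}$. By Proposition \ref{prop:cf}(a),
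\[
e^{c^2\eta^2t/2}a(t)=r_\theta(t,2\pi),\qquad
e^{c^2\eta^2t/2}a'(t)=e^{-(c'^2-c^2)\eta^2t/2}\,r_{\theta'}(t,2\pi\alpha/\alpha').
\]
Let $t\to\infty$ and use parts (b) and (c). The first expression tends to $\rho(\gamma)^2>0$. The second one tends
\begin{itemize}
\item to $0$ if $c<c'$, because $|r_{\theta'}|\le1$;
\item to $0$ if $c=c'$ and $\alpha<\alpha'$, because $0<2\pi\alpha/\alpha'<2\pi$;
\item to $\rho(\gamma')^2>\rho(\gamma)^2$ if $c=c'$, $\alpha=\alpha'$ and $\gamma<\gamma'$.
\end{itemize}
In each case there is a $t>0$ with $a(t)\neq a'(t)$. For this $t$, the statistics $G_n(t,\eta)$, with $T_n=nt$, separate $\theta$ and $\theta'$. Proposition \ref{prop:sep} now gives the first assertion of the theorem, and the rest follows because $\theta\in\Theta(\Sigma(\theta))\subset\Theta$. \qed

\end{document}
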